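\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{ThmI}{Theorem I (1972)}
\newtheorem*{ThmII}{Theorem II (1974)}
\newtheorem*{ThmIII}{Theorem III (1981)}
\newtheorem*{ThmIV}{Theorem IV (Tolsa)}
\newtheorem*{MainThm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\CT}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\EE}{\mathsf E}
\newcommand{\ep}{\epsilon}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Principal Functions and Analytic Capacity]{On Principal Functions of Subnormal Operators and Analytic Capacity}
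\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1981, R. Carey and J. Pincus proved that the principal function of a subnormal operator with trace class self-commutator is integer valued. We determine exactly which functions occur. An integrable, compactly supported function $g$ with values in $\{0,1,2,\dots\}$ occurs if and only if, for almost every $\lambda$, the part of the disk of radius $\delta$ about $\lambda$ on which $g<g(\lambda)$ has essential analytic capacity $o(\delta^2)$. Equivalently, $g$ is a sum of characteristic functions of sets on which Cauchy transforms of measures are nonzero. It follows that integrality is not sufficient, and that the class of these functions is invariant under bi-Lipschitz maps of the plane.
\end{abstract}
\maketitle

\section{\textbf{Introduction}}

We write $\D$ for the open unit disk, $B(\lambda,\delta)$ for the open disk with center $\lambda$ and radius $\delta$, $m_2$ for area measure and $\chi_A$ for the characteristic function of a set $A$. The words ``almost every'' refer to $m_2$, and Hilbert spaces are complex and separable. A \textit{measure} is a finite complex Borel measure with compact support in $\C$. Its Cauchy transform
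\[
\CT(\nu)(\lambda)=\int\frac{d\nu(z)}{z-\lambda}
\]
converges absolutely almost everywhere, and for every measurable set $A$,
\begin{equation}\label{L1}
\int_A|\CT(\nu)|\,dm_2\le 2\sqrt{\pi m_2(A)}\,\|\nu\|.
\end{equation}
For compact $K$, $\mathrm{Rat}(K)$ is the set of rational functions with poles off $K$, and $R(K)$ is its closure in $C(K)$.

An operator $T$ is \textit{hyponormal} if $[T^*,T]=T^*T-TT^*\ge0$. It is \textit{subnormal} if it is the restriction of a normal operator to an invariant subspace, and \textit{pure} if it has no normal direct summand. Suppose that $[T^*,T]$ is of trace class. By work of Pincus, Helton and Howe, and Carey and Pincus (see \cite{HH,CP77,MP}), there is a unique real, integrable, compactly supported function $g_T$ such that
\begin{equation}\label{HH}
\tr\,[p(T,T^*),q(T,T^*)]=\frac1\pi\int(\db p\,\partial q-\partial p\,\db q)\,g_T\,dm_2
\end{equation}
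for all polynomials $p,q$ in $z$ and $\bar z$. The order of the factors $T$ and $T^*$ does not matter here. This $g_T$ is the \textit{principal function} of $T$. Our sign is opposite to that of Carey and Pincus, so that the unilateral shift has principal function $\chi_\D$.

Our purpose is to find all principal functions of subnormal operators. Three theorems, which we recall in the order in which they appeared, frame the problem. The first, due to K. Clancey and C. Putnam \cite{ClP}, answers the corresponding question for spectra.

\begin{ThmI}
A nonempty compact set $K$ is the spectrum of a pure subnormal operator if and only if $R(K\cap\overline B)\ne C(K\cap\overline B)$ for every open disk $B$ that meets $K$.
\end{ThmI}

The second, due to Carey and Pincus \cite{CP74}, answers it for hyponormal operators.

\begin{ThmII}
Every nonnegative, integrable, compactly supported function is the principal function of a hyponormal operator with trace class self-commutator.
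\end{ThmII}

The same authors later found that subnormal operators are much more rigid \cite{CP81}.

\begin{ThmIII}
The principal function of a subnormal operator with trace class self-commutator takes its values in $\{0,1,2,\dots\}$ almost everywhere.
\end{ThmIII}

These theorems leave open which integer valued functions actually occur. Special classes of operators have been understood. Carey and Pincus \cite{CP79} treated several kinds of rationally cyclic operators, among them those given by arc length on a Swiss cheese. N. Feldman \cite{F} showed that for a pure cyclic subnormal operator the principal function is the characteristic function of $\sigma(S)\setminus\sigma_e(S)$. The work closest to ours in method is that of J. Conway and L. Yang \cite{CY} on the closure of $\mathrm{Rat}(K)$ in $L^t(\mu)$. They build a set from the points at which Cauchy transforms of annihilating measures do not vanish, and show that it has full density in the sense of analytic capacity. As far as we know, no characterization for general subnormal operators has been given.

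The answer is stated in terms of capacity. The \textit{analytic capacity} $\gamma(K)$ of a compact set $K$ is the supremum of $|f'(\infty)|$ over the functions $f$ that are analytic and bounded by $1$ off $K$, where $f'(\infty)=\lim_{z\to\infty}z(f(z)-f(\infty))$. For other sets one takes the supremum over compact subsets. A principal function is defined only almost everywhere, so we use the \textit{essential analytic capacity}
\[
\gamma_e(A)=\inf\{\gamma(O): O\text{ is open and }m_2(A\setminus O)=0\},
\]
which does not change when $A$ is altered by a null set. Note that $\gamma_e(A)\le\delta$ whenever $A\subseteq B(\lambda,\delta)$.

\begin{MainThm}
Let $g$ be a real, integrable function with compact support, and put
\[
L(\lambda,\delta)=\{z\in B(\lambda,\delta): g(z)<g(\lambda)\}.
\]
The following are equivalent.
\begin{itemize}
\item[(a)] $g$ is the principal function of a subnormal operator with trace class self-commutator.
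\item[(b)] There are measures $\nu_1,\nu_2,\dots$ such that $g=\sum_k\chi_{\{\CT(\nu_k)\ne0\}}$ almost everywhere.
\item[(c)] For almost every $\lambda$, we have $g(\lambda)\in\{0,1,2,\dots\}$ and
\[
\lim_{\delta\to0}\frac{\gamma_e(L(\lambda,\delta))}{\delta^2}=0.
\]
\item[(d)] For almost every $\lambda$, we have $g(\lambda)\in\{0,1,2,\dots\}$ and
\[
\liminf_{\delta\to0}\frac{\gamma_e(L(\lambda,\delta))}{\delta}<1.
\]
\end{itemize}
\end{MainThm}

Thus the condition missing from Theorem III is lower semicontinuity in the sense of analytic capacity. A normal summand contributes nothing to \eqref{HH}, so the operator in (a) can be taken pure when $g\ne0$. The gap between (c) and (d) is a form of Vitushkin's instability of capacity \cite{V}. The ratio in (d) never exceeds $1$, and Example \ref{cheese} shows that the rate in (c) is best possible.

In Section 2 we identify $g_S(\lambda)$ with the rank of a matrix of Cauchy transforms. In Section 3 we deduce the capacity condition. In Section 4 we construct the operators, and then give consequences and examples.

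\section{\textbf{Principal Functions and Cauchy Transforms}}

In this section $S$ is a subnormal operator on $\HH$ with trace class self-commutator, and $g=g_S$. Let $N$ be any normal extension of $S$, acting on $\KK$, with spectral measure $\EE$. Let $P$ be the projection onto $\HH$ and put
\[
X=[P,N]=PN(I-P).
\]
Then $XP=0$ and $PX=X$. Also $XX^*$ equals $[S^*,S]$ on $\HH$ and vanishes on $\HH^\perp$, so $X$ is a Hilbert--Schmidt operator. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms. For $x\in\HH$ and $y\in\HH^\perp$, let
\[
\nu_{x,y}=\langle\EE(\cdot)x,y\rangle,\qquad\text{so that}\quad\|\nu_{x,y}\|\le\|x\|\,\|y\|.
\]
The rank of an infinite matrix means the supremum of the orders of its nonzero minors.

\begin{theorem}\label{rank}
\begin{itemize}
\item[(i)] If $x_1,\dots,x_k\in\HH$ and $y_1,\dots,y_k\in\HH^\perp$, then $\det[\CT(\nu_{x_i,y_j})]=0$ almost everywhere on $\{g<k\}$.
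\item[(ii)] If $\{e_i\}$ is an orthonormal basis of $\KK$, then for almost every $\lambda$ the matrix $[\CT(\nu_{Xe_i,X^*e_j})(\lambda)]$ has rank $g(\lambda)$.
\end{itemize}
\end{theorem}

Off $\sigma(N)$ this comes down to the classical formula $g(\lambda)=\dim\ker(S-\lambda)^*$. There $X(N-\lambda)^{-1}P$ is an idempotent, a fact that underlies D. Xia's mosaic \cite{X}. We show that such an idempotent survives at almost every point of $\sigma(N)$. The argument also reproves Theorem III, which Carey and Pincus obtained by showing that their mosaic is projection valued. Extracting an integer from a compact operator attached to a point is in the spirit of \cite{ASS}.

We use the double operator integrals of Birman and Solomyak \cite{BS} in their simplest form. Left and right multiplication by $N$ are commuting normal operators on the Hilbert space of Hilbert--Schmidt operators. Their joint functional calculus assigns an operator $\phi\circ Y$ to each bounded Borel function $\phi(z,w)$ on $\sigma(N)^2$ and each Hilbert--Schmidt operator $Y$. It satisfies $(a(z)b(w))\circ Y=a(N)Yb(N)$. Moreover, there is a finite positive Borel measure $\kappa$ on $\C^2$ such that
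\[
\|\phi\circ X\|_2^2=\int|\phi|^2\,d\kappa,\qquad\kappa(A\times A')=\|\EE(A)X\EE(A')\|_2^2.
\]
For a Lipschitz function $f$ on $\C$, let $f^{[1]}(z,w)=(f(z)-f(w))/(z-w)$, with the value $0$ on the diagonal. Formula \eqref{DOI} below is standard, but its proof is short.

\begin{lemma}\label{doi}
The diagonal of $\C^2$ is $\kappa$-null. For every Lipschitz function $f$,
\begin{equation}\label{DOI}
[P,f(N)]=f^{[1]}\circ X
\end{equation}
and
\begin{equation}\label{trace}
\frac1\pi\int g\,\db f\,dm_2=\tr\big(X[f(N),P]\big).
\end{equation}
\end{lemma}

\begin{proof}
For a bounded operator $Y$, let $\Pi_nY=\sum_Q\EE(Q)Y\EE(Q)$, where $Q$ runs over the half-open dyadic squares of side $2^{-n}$. If $z_Q\in Q$, then
\[
\EE(Q)[P,f(N)]\EE(Q)=\big[\EE(Q)P\EE(Q),(f(N)-f(z_Q))\EE(Q)\big].
\]
Hence $\|\Pi_n[P,f(N)]\|\to0$. If $Y$ is Hilbert--Schmidt, then $\Pi_nY\to\chi_{\{z=w\}}\circ Y$ in Hilbert--Schmidt norm. Taking $f(z)=z$ and $Y=X$ gives the first assertion.

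Now let $Y=[P,f(N)]-f^{[1]}\circ X$. The commutator of $N$ with each of the two terms is $[f(N),X]$. So $Y$ commutes with $N$ and, by Fuglede's theorem, with $\EE$. Therefore $Y=\Pi_nY\to0$, which proves \eqref{DOI}.

If $f=\sum a_{jk}\bar z^jz^k$ is a polynomial, then $T_f=Pf(N)|_\HH$ equals $\sum a_{jk}S^{*j}S^k$. On $\HH$ we have
\[
[T_f,S]=PN(I-P)f(N)P=X[f(N),P],
\]
and the operator on the right vanishes on $\HH^\perp$. So \eqref{trace} follows from \eqref{HH} with $q=z$. For general $f$, fix a closed disk containing $\sigma(N)$ and the support of $g$. Choose polynomials $f_n$ that converge to $f$ uniformly on this disk, and whose gradients converge boundedly almost everywhere on it to that of $f$. By \eqref{DOI} and dominated convergence, both sides of \eqref{trace} pass to the limit.
\end{proof}

Let $\kappa_1(A)=\kappa(A\times\C)+\kappa(\C\times A)$. Call $\lambda$ \textit{good} if it is a Lebesgue point of $g$, if $\EE(\{\lambda\})=0$, and if for some $M<\infty$,
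\begin{align}
\kappa_1(B(\lambda,\delta))&\le M\delta^2\quad\text{for all }\delta>0,\label{G1}\\
\kappa\big(B(\lambda,\delta)\times B(\lambda,\delta)\big)&=o(\delta^2)\quad\text{as }\delta\to0.\label{G2}
\end{align}

\begin{lemma}\label{good}
Almost every point is good.
\end{lemma}

\begin{proof}
Only \eqref{G2} needs comment. Let $\kappa^{(n)}$ be the first marginal of the restriction of $\kappa$ to $\{|z-w|<1/n\}$, and let $h_n$ be the density of its absolutely continuous part. For $\delta<1/(2n)$, the left side of \eqref{G2} is at most $\kappa^{(n)}(B(\lambda,\delta))$. So, for almost every $\lambda$, its quotient by $\delta^2$ has upper limit at most $\pi\inf_nh_n(\lambda)$. Since the diagonal is $\kappa$-null, $\int h_n\,dm_2\le\|\kappa^{(n)}\|\to0$. Thus $\inf_nh_n=0$ almost everywhere.
\end{proof}

For the next two lemmas we fix a good point. Translating $N$ does not change $X$, so we take this point to be $0$. Put
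\[
|z|_\ep=\max(|z|,\ep),\qquad r_\ep(z)=\bar z/|z|_\ep^2,
\]
and define
\[
V_\ep=|N|_\ep^{-1/2},\quad U_\ep=N^*|N|_\ep^{-1},\quad R_\ep=r_\ep(N)=V_\ep U_\ep V_\ep,\quad Z_\ep=V_\ep XV_\ep.
\]
Since $N$ is injective, $V=|N|^{-1/2}$ is a densely defined self-adjoint operator and $U=N^*|N|^{-1}$ is unitary. The $U_\ep$ are contractions, and $U_\ep\to U$ and $U_\ep^*\to U^*$ strongly as $\ep\to0$. Let $I_\ep=\EE(B(0,\ep))$.

\begin{lemma}\label{Z}
\begin{itemize}
\item[(i)] There is a compact operator $Z$ such that $X=|N|^{1/2}Z|N|^{1/2}$, $\|Z_\ep\|\le\|Z\|$ and $\|Z_\ep-Z\|\to0$.
\item[(ii)] We have
\begin{equation}\label{err}
[R_\ep,P]=R_\ep XR_\ep-V_\ep F_\ep V_\ep,
\end{equation}
where $\|F_\ep\|_2\to0$, $\|Z_\ep F_\ep Z_\ep\|_1\to0$ and $\tr(Z_\ep F_\ep)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $j\in\mathbb Z$ let $A_j=\{2^{-j-1}\le|z|<2^{-j}\}$ and $\EE_j=\EE(A_j)$. Then $\sum_j\EE_j=I$, and $\EE_j=0$ when $-j$ is large. The operators $Z_{jk}=(V\EE_j)X(V\EE_k)$ are compact. By \eqref{G1},
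\[
\|Z_{jk}\|^2\le2^{j+k+2}\kappa(A_j\times A_k)\le4M\,2^{-|j-k|}.
\]
For fixed $d$, \eqref{G2} shows that $\|Z_{j,j+d}\|\to0$ as $j\to\infty$. These operators have mutually orthogonal ranges, as do their adjoints. So $\sum_jZ_{j,j+d}$ is compact, with norm at most $2\sqrt M\,2^{-|d|/2}$. Summing over $d$ gives a compact operator $Z$ with $\EE_jZ\EE_k=Z_{jk}$. Comparing blocks, we get $X=|N|^{1/2}Z|N|^{1/2}$. Hence $Z_\ep=G_\ep ZG_\ep$, where the positive contractions $G_\ep=|N|^{1/2}V_\ep$ tend strongly to $I$. As $Z$ is compact, (i) follows.

(ii) Let $\Sigma_\ep=\{(z,w):\min(|z|,|w|)<\ep\}$ and
\[
\tau(\ep)^2=\int_{\Sigma_\ep}\frac{d\kappa(z,w)}{|z|_\ep|w|_\ep}.
\]
Fix $b\ge1$ and split the integral according to whether $\max(|z|,|w|)<b\ep$. This gives
\[
\tau(\ep)^2\le\frac{\kappa\big(B(0,b\ep)\times B(0,b\ep)\big)}{\ep^2}+\frac{\kappa_1(B(0,\ep))}{b\ep^2}\le o(1)+\frac Mb.
\]
Thus $\tau(\ep)\to0$. Clearly $\|Z_\ep I_\ep\|_2\le\tau(\ep)$ and $\|I_\ep Z_\ep\|_2\le\tau(\ep)$.

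By \eqref{DOI}, formula \eqref{err} holds with $F_\ep=\phi_\ep\circ X$, where
\[
\phi_\ep(z,w)=(|z|_\ep|w|_\ep)^{1/2}\big(r_\ep(z)r_\ep(w)+r_\ep^{[1]}(z,w)\big).
\]
Since $r_\ep(z)=1/z$ for $|z|\ge\ep$, the function $\phi_\ep$ vanishes $\kappa$-almost everywhere off $\Sigma_\ep$. We claim that $|r_\ep^{[1]}(z,w)|\le(|z|_\ep|w|_\ep)^{-1}$. This is immediate when $z$ and $w$ lie on the same side of the circle of radius $\ep$. If $|z|<\ep\le|w|$, then $r_\ep(z)-r_\ep(w)=(\bar zw-\ep^2)/(\ep^2w)$, and
\[
\ep^2|z-w|^2-|\bar zw-\ep^2|^2=(\ep^2-|z|^2)(|w|^2-\ep^2)\ge0.
\]
This proves the claim. Consequently $|\phi_\ep|\le2(|z|_\ep|w|_\ep)^{-1/2}$, and so
\[
\|F_\ep\|_2\le2\tau(\ep),\qquad F_\ep=I_\ep F_\ep+(I-I_\ep)F_\ep I_\ep.
\]
Inserting this decomposition, we obtain $\|Z_\ep F_\ep Z_\ep\|_1\le4\tau(\ep)^2\|Z\|$ and $|\tr(Z_\ep F_\ep)|\le4\tau(\ep)^2$.
\end{proof}

Put $W_\ep=Z_\ep U_\ep=V_\ep XR_\ep V_\ep^{-1}$ and $W=ZU$. Since $Z$ is compact, $\|W_\ep-W\|\to0$. Let $\mathcal D$ be the domain of $V$.

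\begin{lemma}\label{idem}
The operator $W^2$ is an idempotent of finite rank, and its rank is $g(0)$. If $x\in\HH\cap\mathcal D$ and $y\in\HH^\perp\cap\mathcal D$, then
\begin{equation}\label{form}
\CT(\nu_{x,y})(0)=\langle UVx,Vy\rangle=\langle UW^2Vx,Vy\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Multiply \eqref{err} on the left by $X$. Since $XP=0$,
\begin{equation}\label{key}
XR_\ep XR_\ep=XR_\ep P+XV_\ep F_\ep V_\ep.
\end{equation}
Now multiply on the left by $V_\ep$ and on the right by $XV_\ep U_\ep$, and use $PX=X$. The result is
\[
W_\ep^3-W_\ep^2=Z_\ep F_\ep Z_\ep U_\ep.
\]
By Lemma \ref{Z}, $\|W_\ep^3-W_\ep^2\|_1\to0$. In particular $W^3=W^2$. So $\sigma(W)\subseteq\{0,1\}$, and $W^2$ is a compact idempotent. Let $n$ be its rank.

We have $\db r_\ep=\ep^{-2}\chi_{B(0,\ep)}$. Hence \eqref{trace} and \eqref{err} give
\[
\frac1{\pi\ep^2}\int_{B(0,\ep)}g\,dm_2=\tr\big(X[R_\ep,P]\big)=\tr(W_\ep^2)-\tr(Z_\ep F_\ep).
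\]
Therefore $\tr(W_\ep^2)\to g(0)$. Define analytic functions $\theta$ and $\psi$ by
\[
\theta=0,\ \ \psi(t)=\frac1{t-1}\ \text{ on }B(0,\tfrac13);\qquad\theta=1,\ \ \psi(t)=\frac{t+1}{t^2}\ \text{ on }B(1,\tfrac13).
\]
Then $t^2=\theta(t)+(t^3-t^2)\psi(t)$, so $\theta(W)=W^2$. For small $\ep$ the spectrum of $W_\ep$ lies in these two disks, and $\theta(W_\ep)\to\theta(W)$ and $\psi(W_\ep)\to\psi(W)$ in norm. Thus $\theta(W_\ep)$ is eventually an idempotent of rank $n$, and
\[
\tr(W_\ep^2)=n+\tr\big((W_\ep^3-W_\ep^2)\psi(W_\ep)\big)\to n.
\]
This shows that $n=g(0)$.

Let $x$ and $y$ be as in the statement. Then $\int|z|^{-1}d|\nu_{x,y}|\le\|Vx\|\|Vy\|$, while $V_\ep x\to Vx$ and $V_\ep y\to Vy$. So
\[
\CT(\nu_{x,y})(0)=\lim_{\ep\to0}\langle R_\ep x,y\rangle=\langle UVx,Vy\rangle.
\]
Since $Px=x$ and $Py=0$, formulas \eqref{err} and \eqref{key} give, in turn,
\begin{align*}
\langle R_\ep x,y\rangle&=\langle R_\ep XR_\ep x,y\rangle-\langle F_\ep V_\ep x,V_\ep y\rangle,\\
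\langle R_\ep XR_\ep x,y\rangle&=\langle U_\ep W_\ep^2V_\ep x,V_\ep y\rangle-\langle U_\ep Z_\ep F_\ep V_\ep x,V_\ep y\rangle.
\end{align*}
The terms containing $F_\ep$ tend to zero, and \eqref{form} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
By Fubini's theorem, a fixed vector lies in the domain of $|N-\lambda|^{-1/2}$ for almost every $\lambda$. At a good point where this holds for all the $x_i$ and $y_j$, formula \eqref{form} shows that the matrix in (i) has rank at most $g(\lambda)$. This proves (i).

For (ii), again take the good point to be $0$. Let $\xi,\eta\in\KK$. By Lemma \ref{Z}(i), $X\xi\in\HH\cap\mathcal D$ and $X^*\eta\in\HH^\perp\cap\mathcal D$, with $VX\xi=Z|N|^{1/2}\xi$ and $VX^*\eta=Z^*|N|^{1/2}\eta$. The first equality in \eqref{form} gives
\[
\CT(\nu_{X\xi,X^*\eta})(0)=\big\langle|N|^{1/2}ZUZ|N|^{1/2}\xi,\eta\big\rangle.
\]
The operator $ZUZ=W^2U^*$ has rank $g(0)$, and $|N|^{1/2}$ is injective with dense range. So the bounded operator on the right has rank $g(0)$, and so does its matrix in any orthonormal basis.
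\end{proof}

\section{\textbf{The Capacity Condition}}

The maximal Cauchy transform of a measure $\nu$ is
\[
\CT_*(\nu)(\lambda)=\sup_{t>0}\Big|\int_{|z-\lambda|>t}\frac{d\nu(z)}{z-\lambda}\Big|.
\]
We need the following results of X. Tolsa. Part (1) is from \cite{T03}. Part (2) follows from \cite{T03} and \cite[Proposition 4.16]{Tbook}. Part (3) is from \cite{T05} and is used only in Corollary \ref{cor}.

\begin{ThmIV}
There is an absolute constant $C_T$ for which (1) and (2) hold.
\begin{itemize}
\item[(1)] $\gamma(A_1\cup\dots\cup A_n)\le C_T\sum_j\gamma(A_j)$ for Borel sets $A_1,\dots,A_n$.
\item[(2)] $\gamma(\{\CT_*(\nu)>a\})\le C_T\|\nu\|/a$ for every measure $\nu$ and every $a>0$.
\item[(3)] If $\Phi:\C\to\C$ is bi-Lipschitz, then $\gamma(\Phi(K))$ and $\gamma(K)$ are comparable for compact $K$, with constants that depend only on $\Phi$.
\end{itemize}
\end{ThmIV}

Part (1) passes at once to $\gamma_e$. From part (2) we get
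\begin{equation}\label{weak}
\gamma_e(\{|\CT(\nu)|>a\})\le C_T\|\nu\|/a.
\end{equation}
Indeed, the set $O=\{\lambda:\sup_\ep|\int r_\ep(z-\lambda)\,d\nu(z)|>a\}$ is open, and it contains almost every point at which $|\CT(\nu)|>a$. Moreover,
\[
r_\ep(z)=\int_0^\ep\frac{\chi_{\{|z|>t\}}}{z}\,\frac{2t\,dt}{\ep^2}
\]
is an average of truncated kernels, so $O\subseteq\{\CT_*(\nu)>a\}$.

The next lemma is a variant of a result of J. Akeroyd, J. Conway and L. Yang \cite[Lemma 3.2]{ACY}. They obtain an exceptional set of capacity $o(\delta)$ at each point of zero linear density where the principal value exists. We use their splitting of the measure, and obtain $o(\delta^2)$ almost everywhere.

\begin{lemma}\label{cont}
Let $\nu$ be a measure. For almost every $\lambda$ and every $a>0$,
\[
\gamma_e\big(\{w\in B(\lambda,\delta):|\CT(\nu)(w)-\CT(\nu)(\lambda)|>a\}\big)=o(\delta^2).
\]
\end{lemma}

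\begin{proof}
Let $h$ be the density of the absolutely continuous part of $\nu$. For almost every $\lambda$, the measure $\omega=\nu-h(\lambda)\chi_{B(\lambda,1)}m_2$ satisfies
\[
\int\frac{d|\omega|(z)}{|z-\lambda|}<\infty\qquad\text{and}\qquad|\omega|(B(\lambda,\delta))=o(\delta^2).
\]
The transform of $\chi_{B(\lambda,1)}m_2$ is continuous, so it suffices to prove the conclusion for $\omega$ at such a point $\lambda$. Let $\omega_\delta$ be the restriction of $\omega$ to $B(\lambda,2\delta)$. For almost every $w\in B(\lambda,\delta)$,
\[
|\CT(\omega)(w)-\CT(\omega)(\lambda)|\le|\CT(\omega_\delta)(w)|+\int\min\Big(1,\frac{2\delta}{|z-\lambda|}\Big)\frac{d|\omega|(z)}{|z-\lambda|}.
\]
The last integral tends to zero with $\delta$. So for small $\delta$ the set in question lies, up to a null set, in $\{|\CT(\omega_\delta)|>a/2\}$. By \eqref{weak}, its essential capacity is at most $2C_T\|\omega_\delta\|/a=o(\delta^2)$.
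\end{proof}

\begin{proof}[Proof that (a) implies (c)]
Let $\nu_{ij}=\nu_{Xe_i,X^*e_j}$ be the measures of Theorem \ref{rank}(ii). Take a point $\lambda$ at which that statement holds and at which Lemma \ref{cont} holds for every $\nu_{ij}$. Then $k=g(\lambda)$ is a nonnegative integer. If $k=0$, the set $L(\lambda,\delta)$ is null. Otherwise some minor of order $k$ is nonzero at $\lambda$. Choose $a>0$ so that this minor stays nonzero when each of its entries is changed by at most $a$. By Theorem \ref{rank}(i), the minor vanishes almost everywhere on $\{g<k\}$. Hence, up to a null set, $L(\lambda,\delta)$ is covered by $k^2$ sets of the form
\[
\{w\in B(\lambda,\delta):|\CT(\nu_{ij})(w)-\CT(\nu_{ij})(\lambda)|>a\}.
\]
Lemma \ref{cont} and Theorem IV(1) give $\gamma_e(L(\lambda,\delta))=o(\delta^2)$.
\end{proof}

\begin{proof}[Proof that (b) implies (c)]
For almost every $\lambda$, exactly $g(\lambda)<\infty$ of the numbers $\CT(\nu_k)(\lambda)$ are nonzero, and Lemma \ref{cont} holds for every $\nu_k$. At almost every point of $L(\lambda,\delta)$, one of these finitely many transforms vanishes. Apply Lemma \ref{cont} to each of them, with $a=|\CT(\nu_k)(\lambda)|/2$, and then apply Theorem IV(1).
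\end{proof}

\section{\textbf{Prescribing the Principal Function}}

Since (c) obviously implies (d), it remains to derive (a) and (b) from (d). We begin with a quantitative form of a classical argument based on Vitushkin's localization operator (see \cite{V} or \cite[Chapter VIII]{G}).

\begin{lemma}\label{vit}
For $0<t<1$ there is a constant $c(t)>0$ with the following property. Let $O$ be open with $\gamma(O)\le t\delta$, and let $K=\overline{B(\lambda,\delta)}\setminus O$. Then there is a measure $\nu$ on $K$ such that $\|\nu\|=1$, $\CT(\nu)=0$ off $K$, and
\[
m_2(\{\CT(\nu)\ne0\})\ge c(t)\delta^2.
\]
\end{lemma}

\begin{proof}
We may assume that $B(\lambda,\delta)=\D$. The set $K$ is nonempty because $\gamma(\overline\D)=1$. For $u\in C_c^\infty(\C)$ write $\widetilde u=-\frac1\pi\CT(u\,m_2)$, so that $\db\widetilde u=u$ and $(\db u)^\sim=u$. Fix a radial function $\varphi\in C_c^\infty(\D)$ with $0\le\varphi\le1$ and $s:=\frac1\pi\int\varphi\,dm_2>t$. Since
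\[
\widetilde\varphi(w)=\frac1{\pi w}\int_{|z|<|w|}\varphi\,dm_2,
\]
we have $|\widetilde\varphi|\le1$.

Suppose that $f\in\mathrm{Rat}(K)$ and $|f-\bar z|<\eta$ on $K$. Using a cutoff function, choose $v\in C_c^\infty(\C)$ such that $|v|\le\eta$ everywhere and $v=f-\bar z$ near $K$. Then $u=\varphi\,(1+\db v)$ vanishes near $K$, so its support is a compact subset of $O$. The function $\widetilde u$ is analytic off this support, and
\[
\widetilde u=\widetilde\varphi+\varphi v-(v\,\db\varphi)^\sim,\qquad\widetilde u\,'(\infty)=s-\frac1\pi\int v\,\db\varphi\,dm_2.
\]
Thus $|\widetilde u|\le1+b\eta$ and $|\widetilde u\,'(\infty)|\ge s-b\eta$, where $b$ depends only on $\varphi$. The definition of $\gamma$ gives $s-b\eta\le t(1+b\eta)$. This is false for a sufficiently small $\eta=\eta(t)>0$, which we now fix.

It follows that the distance from $\bar z$ to $R(K)$ is at least $\eta$. By the Hahn--Banach theorem, there is a measure $\nu$ on $K$ of norm one that annihilates $\mathrm{Rat}(K)$ and satisfies $|\int\bar z\,d\nu|\ge\eta$. Then $\CT(\nu)=0$ off $K$, and by Fubini's theorem
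\[
\int_\D\CT(\nu)\,dm_2=\pi\int\bar z\,d\nu.
\]
Now \eqref{L1} shows that $m_2(\{\CT(\nu)\ne0\})\ge\pi\eta^2/4$.
\end{proof}

In the next two lemmas, $\Omega$ is a measurable set of positive area whose closure lies in $B(0,\rho)$, and we assume that
\begin{equation}\label{thick}
\liminf_{\delta\to0}\frac{\gamma_e(B(\lambda,\delta)\setminus\Omega)}{\delta}<1\qquad\text{for almost every }\lambda\in\Omega.
\end{equation}

\begin{lemma}\label{exhaust}
There are compact sets $K_n\subseteq B(0,\rho)$ and measures $\nu_n$ on $K_n$ such that
\begin{equation}\label{pair}
m_2(K_n\setminus\Omega)=0,\qquad\|\nu_n\|=1,\qquad\CT(\nu_n)=0\text{ off }K_n,
\end{equation}
and $\Omega=\bigcup_n\{\CT(\nu_n)\ne0\}$ up to a null set. There is also a single measure $\nu$ such that $\Omega=\{\CT(\nu)\ne0\}$ up to a null set.
\end{lemma}

\begin{proof}
Among all countable families of pairs $(K_n,\nu_n)$ that satisfy \eqref{pair}, choose one for which $\Omega'=\bigcup_n\{\CT(\nu_n)\ne0\}$ has maximal area. The maximum is attained because a countable union of such families is another one. Clearly $m_2(\Omega'\setminus\Omega)=0$.

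Suppose that $\Omega\setminus\Omega'$ has positive area, and let $\lambda$ be one of its density points at which \eqref{thick} holds. There is a $t<1$ such that, for arbitrarily small $\delta$, some open set $O$ with $\gamma(O)\le t\delta$ contains almost all of $B(\lambda,\delta)\setminus\Omega$. Lemma \ref{vit} then gives a pair $(K,\nu)$ that satisfies \eqref{pair}, with $\CT(\nu)\ne0$ on a subset of $\overline{B(\lambda,\delta)}$ of area at least $c(t)\delta^2$. When $\delta$ is small, this subset meets $\Omega\setminus\Omega'$ in positive area. That contradicts maximality.

For the last assertion let $\nu=\sum_nt_n\nu_n$, where the $t_n$ are independent and $t_n$ is uniformly distributed in $[0,2^{-n}]$. For almost every $\lambda$ we have $\sum_n2^{-n}\int|z-\lambda|^{-1}d|\nu_n|<\infty$, and then $\CT(\nu)(\lambda)=\sum_nt_n\CT(\nu_n)(\lambda)$. This sum is zero if $\lambda\notin\Omega'$, and is almost surely nonzero if $\lambda\in\Omega'$. By Fubini's theorem, almost every choice of $(t_n)$ works.
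\end{proof}

\begin{lemma}\label{model}
There is a subnormal operator $S$ with $\|S\|\le\rho$ and trace class self-commutator such that $g_S=\chi_\Omega$.
\end{lemma}

\begin{proof}
Take $K_n$ and $\nu_n$ from Lemma \ref{exhaust}. Choose $0<d_n\le1$ such that the set $\{a:0<\dist(a,K_n)<d_n\}$ has area less than $2^{-n}$. Put $c_n=2^{-n}d_n^2$ and
\[
\mu=\sum_nc_n|\nu_n|,\qquad\Lambda=\Big\{a\notin\bigcup_nK_n:\ \sum_n\frac{c_n}{\dist(a,K_n)^2}<\infty\Big\}.
\]
The set $\Lambda$ contains every $a$ with $|a|>\rho$. By the Borel--Cantelli lemma, it also contains almost every point outside $\Omega$. For $a\in\Lambda$, the function $k_a(z)=1/(z-a)$ belongs to $L^2(\mu)$. Let $\HH$ be the closed span of these functions, and let $N$ be multiplication by $z$ on $L^2(\mu)$. We have $1=\lim_{a\to\infty}(-ak_a)\in\HH$ and $zk_a=1+ak_a$. So $\HH$ is invariant under $N$, and $S=N|_\HH$ is subnormal with $\|S\|\le\rho$.

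To see that $[S^*,S]$ is of trace class, we use Voiculescu's finite rank argument \cite{Vo} for the Berger--Shaw theorem \cite{BeS}. Let $P$ be the projection onto $\HH$, and let $P_0$ be the projection onto the span of $1$ and finitely many of the $k_a$. Then $(I-P_0)NP_0$ has rank at most one and norm at most $\rho$. Since $N$ is normal and $P_0\le P$,
\begin{align*}
\|(I-P)N^*P_0\|_2^2&\le\|N^*P_0\|_2^2-\|P_0N^*P_0\|_2^2\\
&=\|NP_0\|_2^2-\|P_0NP_0\|_2^2=\|(I-P_0)NP_0\|_2^2\le\rho^2.
\end{align*}
Letting $P_0$ increase to $P$, we get $\tr[S^*,S]=\|(I-P)N^*P\|_2^2\le\rho^2$. Thus Theorem \ref{rank} applies.

Let $y\in\HH^\perp$. For $a\in\Lambda$ we have $\CT(\nu_{1,y})(a)=\langle k_a,y\rangle=0$. Hence $\CT(\nu_{1,y})=0$ almost everywhere off $\Omega$. By partial fractions, for almost every $\lambda$,
\[
\CT(\nu_{k_a,y})(\lambda)=\frac{\CT(\nu_{1,y})(\lambda)-\CT(\nu_{1,y})(a)}{\lambda-a}=k_a(\lambda)\,\CT(\nu_{1,y})(\lambda).
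\]
Therefore, if $x_1,x_2$ are linear combinations of the $k_a$ and $y_1,y_2\in\HH^\perp$, then
\begin{equation}\label{one}
\det[\CT(\nu_{x_i,y_j})]=0\ \text{ a.e.},\qquad\CT(\nu_{x_1,y_1})=0\ \text{ a.e. off }\Omega.
\end{equation}
By \eqref{L1}, convergence of the $x_i$ in $\HH$ implies convergence of these transforms in $L^1_{\mathrm{loc}}$, and so almost everywhere along a subsequence. Thus \eqref{one} holds for all $x_1,x_2\in\HH$. Theorem \ref{rank}(ii) now gives $0\le g_S\le\chi_\Omega$.

Finally, let $y_n$ be the complex conjugate of $d\nu_n/d\mu$, which is bounded by $1/c_n$. For $a\in\Lambda$ we have $\langle k_a,y_n\rangle=\CT(\nu_n)(a)=0$, because $a\notin K_n$. So $y_n\in\HH^\perp$, and $\nu_{1,y_n}=\nu_n$. By Theorem \ref{rank}(i) with $k=1$, we have $g_S\ge1$ almost everywhere on $\{\CT(\nu_n)\ne0\}$. These sets cover almost all of $\Omega$, so $g_S=\chi_\Omega$.
\end{proof}

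\begin{proof}[Proof that (d) implies (a) and (b)]
The case $g=0$ is trivial. Otherwise choose $\rho$ so that $B(0,\rho)$ contains the support of $g$, and let $\Omega_k=\{g\ge k\}$ for $k\ge1$. Then $g=\sum_k\chi_{\Omega_k}$ almost everywhere, and we discard those $\Omega_k$ that are null. If $\lambda\in\Omega_k$, then $B(\lambda,\delta)\setminus\Omega_k\subseteq L(\lambda,\delta)$. So each $\Omega_k$ satisfies \eqref{thick}, and Lemma \ref{exhaust} gives (b).

Let $S_k$ be the operator that Lemma \ref{model} provides for $\Omega_k$. Then $S=\bigoplus_kS_k$ is a bounded subnormal operator, and by \eqref{HH},
\[
\tr[S^*,S]=\frac1\pi\sum_km_2(\Omega_k)=\frac1\pi\int g\,dm_2<\infty.
\]
Both sides of \eqref{HH} add over the direct sum, so $g_S=g$. This proves (a) and completes the proof of the Main Theorem.
\end{proof}

Let $\mathcal G$ denote the class of functions described by the Main Theorem. The following properties are hard to see from the operators themselves.

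\begin{corollary}\label{cor}
Let $g,g_1,g_2\in\mathcal G$.
\begin{itemize}
\item[(i)] If $\Phi:\C\to\C$ is bi-Lipschitz, then $g\circ\Phi\in\mathcal G$.
\item[(ii)] The functions $\max(g_1,g_2)$ and $\min(g_1,g_2)$ belong to $\mathcal G$. So does $g_1g_2$, provided that it is integrable.
\item[(iii)] For almost every $\lambda$, we have $m_2(L(\lambda,\delta))=o(\delta^4)$.
\end{itemize}
\end{corollary}

\begin{proof}
A bi-Lipschitz map of $\C$ and its inverse preserve open sets and null sets. By Theorem IV(3), they change $\gamma_e$ by at most a constant factor, and so they preserve (c). This gives (i). In (ii), the set $L(\lambda,\delta)$ for the new function lies, up to a null set, in the union of the corresponding sets for $g_1$ and $g_2$. So Theorem IV(1) applies. For (iii), the classical inequality $m_2(K)\le4\pi\gamma(K)^2$ (see \cite[Chapter VIII]{G}) yields
\begin{equation}\label{area}
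m_2(A)\le4\pi\gamma_e(A)^2
\end{equation}
for every bounded measurable set $A$.
\end{proof}

Our first example shows that the conditions of Theorems I and III together are not sufficient.

\begin{example}
Let $\Gamma\subseteq[0,\frac12]$ be a compact, nowhere dense set of positive length, and let $J=\Gamma\times[0,\frac12]\subseteq\D$. The functions
\[
g_+=\chi_\D+\chi_J\qquad\text{and}\qquad g_-=2\chi_\D-\chi_J
\]
both have support $\overline\D$, and both take only the values $1$ and $2$ on $\D$. The function $g_-$ is lower semicontinuous, so it satisfies (c) and belongs to $\mathcal G$.

However, $g_+\notin\mathcal G$. If $\lambda\in J$ and $\delta$ is small, then $L(\lambda,\delta)=B(\lambda,\delta)\setminus J$ contains an open rectangle with vertical sides of length $\delta$. By Fubini's theorem, an open set that contains almost all of this rectangle contains all of some vertical segment of length $\delta$, apart from a set of length zero. A compact subset of a line has analytic capacity at least one quarter of its length \cite{Tbook}. Hence $\gamma_e(L(\lambda,\delta))\ge\delta/4$, and (c) fails on $J$.

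By Theorem II, $g_+$ is the principal function of a hyponormal operator. Trace class perturbations do not change \eqref{HH}, so this operator is not a trace class perturbation of any subnormal operator.
\end{example}

The second example shows that the rate in (c) cannot be improved.

\begin{example}\label{cheese}
Let $\beta$ be a positive function with $\beta(\delta)\to0$ as $\delta\to0$. Choose $\delta_n\to0$ in $(0,1)$ so that $\sum_n\beta(2\delta_n)^{1/2}<1/100$. For each $n$, delete from $\overline\D$ the open disks of radius $\delta_n^2\beta(2\delta_n)^{1/2}$ centered at the points of $\D\cap\delta_n(\mathbb Z+i\mathbb Z)$. List all the deleted disks as $B(z_j,s_j)$. Then $\sum_js_j<9/100$, so the remaining compact set $K$ has positive area.

Almost every $\lambda\in K\cap\D$ lies on none of the circles $\partial B(z_j,s_j)$ and in only finitely many of the disks $B(z_j,2s_j)$. For such $\lambda$ and small $\delta$, every deleted disk that meets $B(\lambda,\delta)$ has its center in $B(\lambda,2\delta)$. Painlev\'e's estimate therefore gives
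\[
\gamma(B(\lambda,\delta)\setminus K)\le\sum_{|z_j-\lambda|<2\delta}s_j.
\]
The right side is $o(\delta^2)$ for almost every $\lambda$, because the measure with mass $s_j$ at $z_j$ is singular. Hence $\chi_K\in\mathcal G$.

On the other hand, if $\lambda\in K\cap\D$ and $n$ is large, then $B(\lambda,2\delta_n)$ contains a disk deleted at stage $n$. By \eqref{area},
\[
\frac{\gamma_e(L(\lambda,2\delta_n))}{(2\delta_n)^2\beta(2\delta_n)}\ge\frac1{8\,\beta(2\delta_n)^{1/2}}\longrightarrow\infty.
\]
\end{example}

The operators constructed above are in general reducible. Irreducibility imposes a further condition of connectedness (compare the rationally cyclic case in \cite{CY}), which we have not studied here.

\begin{question}
Which members of $\mathcal G$ are principal functions of irreducible subnormal operators?
\end{question}

\end{document}
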